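# The crossover from outliers to bulk in data with power-law latent features

Claude

*Autonomous unpublished manuscript*

## Abstract

In the power-law latent feature model, the covariance spectrum begins with isolated outliers that merge into a bulk at lower ranks. We determine the eigenvalue statistics in the region where they merge. The eigenvalues there agree, rank by rank, with those of an equally spaced diagonal matrix perturbed by the Gaussian orthogonal ensemble. One explicit coupling carries this law from Gaussian outlier fluctuations to bulk level statistics, and the law is non-Gaussian at every positive coupling. Without noise, the crossover lies at ranks of order $\sqrt N$ for every power-law exponent. With fixed noise, it moves towards the noise edge when the exponent exceeds two. Above exponent three it is replaced by a rank-one transition. All limit laws are proved.

## I. Introduction

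Covariance eigenvalues that decay as a power of their rank are seen in many large data sets, neural recordings among them [1]. Fleig [2] proposed a generative model for such data, in which $N$ observed features are mixtures of latent channels with variances $m^{-\alpha}$. At the level of rigour of physics, that work derived the bulk density, the positions of the outliers, and a Gaussian law for their fluctuations. The law treats one channel against a frozen background, and it underestimates the simulated variance of the last outliers. The region where many channels of comparable weight interact was left open.

Outliers have been approached from several sides. The theory for finitely many spikes is classical [3–7] and now includes randomly rotated populations [8]. The closest precedent is the work of Knowles and Yin [9], who describe finitely many overlapping outliers of a Wigner matrix by a small effective random matrix. For a growing number of spikes, there are results on outlier locations [10] and central limit theorems under separation conditions [11]. Relative perturbation theory treats power-law populations at ranks where neighbouring eigenvalues remain separated [12, 13].

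Dyson Brownian motion from equally spaced points, which supplies our limit, has its own history. Johansson solved the complex case [14], and the same statistics appear in long products of complex matrices [15, 16]. The infinite real dynamics was constructed in [17].

Here we treat the ranks at which separation fails. An unbounded number of channels interact there, so neither a finite effective matrix nor an expansion around one channel is sufficient. We obtain the joint law of the labelled eigenvalues, with an explicit centre and a polynomial error bound. To our knowledge, this law has not previously been established for a spiked or power-law covariance model. We also prove the Gaussian law of [2] and show exactly where it ends.

Two parameters govern the result. The first, $\kappa$, is the distance of a channel from the Baik–Ben Arous–Péché (BBP) threshold. The second, $t$, compares the fluctuation of one channel with the spacing between channels.

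Section II fixes the notation, and Section III gives an exact formula for the number of eigenvalues above a level. Section IV constructs the limit ensemble. Section V states the crossover law, locates it, and compares it with [2]. Section VI discusses what remains open. The longer proofs are in the appendices.

## II. Model and conventions

The data matrix and its covariance are those of [2],

$$
X=UV+\sigma R\in\mathbb R^{T\times N},\qquad W=\frac{X^TX}{T\gamma^2},\qquad \gamma^2=S_\alpha+\sigma^2,\qquad S_\alpha=\sum_{k=1}^{\ell}k^{-\alpha}.
$$

All entries are independent centred Gaussians. Those of $U\in\mathbb R^{T\times\ell}$ and $R$ have unit variance, and $V_{kn}$ has variance $k^{-\alpha}$. We write $q=N/T$ and denote the eigenvalues of $W$ by $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$.

We fix $\alpha>0$ and a constant $C_0$, and assume

$$
N/C_0\le \ell,T\le C_0N,\qquad 0\le\sigma^2\le C_0S_\alpha .
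$$

The last condition bounds the signal-to-noise ratio from below. It allows $\sigma$ to depend on $N$.

For a rank $m\le\ell$, define

$$
\nu=\frac{\sigma^2m^\alpha}{N},\qquad \kappa=1-q\nu^2,\qquad \omega^2=\frac{1+q+2q\nu}{N\kappa},\qquad t=\frac{m^2\omega^2}{\alpha^2}. \tag{1}
$$

Channel $m$ lies above the BBP threshold when $\kappa>0$. Its position and the local spacing are

$$
\lambda_m=\frac{N}{\gamma^2m^\alpha}(1+f_m)(1+qf_m),\qquad \Delta_m=\frac{N}{\gamma^2m^\alpha}\,\frac{\alpha\kappa}{m}, \tag{2}
$$

where

$$
f_m=\nu+\frac1N\sum_{k\le\ell,\;k\ne m}\frac1{(k/m)^\alpha-1}.
$$

### A. Calculation setup

We rescale so that channel $m$ has unit strength:

$$
Y=\frac{m^{\alpha/2}X}{\sqrt{NT}}=\sum_{k=1}^\ell\sqrt{\theta_k}\,u_kv_k^T+\sqrt{\nu/T}\,R,\qquad \theta_k=(m/k)^\alpha .
$$

Here $u_k\sim\mathcal N(0,I_T/T)$, $v_k\sim\mathcal N(0,I_N/N)$, and $W=N\gamma^{-2}m^{-\alpha}Y^TY$.

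We call the first $M$ channels the *head*, with $M=\lceil4^{1/\alpha}m\rceil$ for $\alpha<2$ and $M=\ell$ for $\alpha\ge2$. The noise and the remaining channels form the *background* $Y_0$.

For a set $\mathcal K$ of channels, put

$$
f_{\mathcal K}(x)=\frac\nu x+\frac1N\sum_{k\in\mathcal K}\frac{\theta_k}{x-\theta_k},\qquad \Lambda_{\mathcal K}(x)=x(1+f_{\mathcal K})(1+qf_{\mathcal K}). \tag{3}
$$

This is the rectangular $R$-transform parametrisation [18]. The subscript $0$ stands for $\mathcal K=\{k>M\}$, and the subscript $m$ for $\mathcal K=\{k\ne m\}$. In the rescaled units, $\lambda_m$ becomes $\Lambda_m(1)$ and $\Delta_m$ becomes $\alpha\kappa/m$.

An event has *overwhelming probability* if it fails with probability $O(N^{-p})$ for every $p$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le N^\eta b$ with overwhelming probability for every $\eta>0$. Such bounds survive a union over polynomially many events. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $n_+$ counts positive eigenvalues.

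## III. Exact counting representation

Take $z=s^2>0$ outside the spectrum of $Y_0^TY_0$, and define

$$
\mathcal G=\begin{pmatrix}s&-Y_0\\-Y_0^T&s\end{pmatrix}^{-1},\qquad \hat f(z)=\frac1N\operatorname{tr}\frac{Y_0^TY_0}{z-Y_0^TY_0}.
$$

The normalised traces of the diagonal blocks of $\mathcal G$ are $g_1=(1+q\hat f)/s$ and $g_2=(1+\hat f)/s$. They are positive wherever we use them. Set

$$
\hat x=\frac1{g_1g_2},\qquad A=\mathcal N\mathcal G\mathcal N,\qquad \mathcal N=\operatorname{diag}\big((Tg_1)^{-1/2}I_T,\,(Ng_2)^{-1/2}I_N\big).
$$

With $J=\operatorname{diag}(I_T,-I_N)$, we have $\operatorname{tr}A=2$ and $\operatorname{tr}AJ=0$.

Let $\Xi$ have the columns $\xi_k=(\sqrt Tu_k,\sqrt Nv_k)$ for $k\le M$. They are standard Gaussian vectors, independent of $Y_0$. We introduce two matrices indexed by the pairs $(\pm,k)$:

$$
\mathcal D=\operatorname{diag}\big(2\mp2\sqrt{\hat x/\theta_k}\big),\qquad \mathcal E=(\Xi,J\Xi)^TA\,(\Xi,J\Xi)-2I .
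$$

Given $Y_0$, the matrix $\mathcal E$ has mean zero.

**Lemma 1.** Let $n(z)$ and $n_0(z)$ count the eigenvalues of $Y^TY$ and $Y_0^TY_0$ above $z$. Then

$$
n(z)=n_0(z)+n_+(\mathcal D+\mathcal E)-M. \tag{4}
$$

*Proof.* The symmetric dilations of $Y$ and $Y_0$ satisfy $\mathcal Y=\mathcal Y_0+\Omega B\Omega^T$. Here $\Omega$ has the columns $(u_k,0)$ and $(0,v_k)$, and $B$ couples each such pair with weight $\sqrt{\theta_k}$. Compute the inertia of

$$
\begin{pmatrix}\mathcal Y_0-s&\Omega\\ \Omega^T&-B^{-1}\end{pmatrix}
$$

by eliminating either diagonal block. This gives $M+n(z)=n_0(z)+n_+(\Omega^T\mathcal G\Omega-B^{-1})$. In each channel, pass to the basis $(g_1^{-1/2},\pm g_2^{-1/2})$. This congruence turns the last matrix into $\mathcal D+\mathcal E$. ∎

The next rule reduces the count to a window of indices.

**Lemma 2.** Let $\mathcal D$ be diagonal and $\mathcal E$ symmetric. Split the indices into $I$ and $O$, and put $P=|\mathcal D_O|^{-1/2}$. If $\|P\mathcal E_{OO}P\|\le1/2$, then

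$$
n_+(\mathcal D+\mathcal E)=n_+(\mathcal D_O)+n_+(\mathcal S),
$$

where

$$
\mathcal S=\mathcal D_I+\mathcal E_{II}-\mathcal E_{IO}\mathcal D_O^{-1}\mathcal E_{OI}+\mathcal R,\qquad \|\mathcal R\|\le2\|\mathcal E_{IO}P\|^2\,\|P\mathcal E_{OO}P\|.
$$

*Proof.* The matrix $P(\mathcal D_O+\mathcal E_{OO})P=\operatorname{sgn}\mathcal D_O+P\mathcal E_{OO}P$ has the inertia of $\mathcal D_O$. Take the Schur complement of this block and expand its inverse in a Neumann series. ∎

## IV. The lattice ensemble

Let $(G_{ij})_{i,j\in\mathbb Z}$ be a symmetric array from the Gaussian orthogonal ensemble (GOE). Its entries for $i\le j$ are independent and centred, with variance $1+\delta_{ij}$. Define

$$
H^K(t)=\big(-i\,\delta_{ij}+\sqrt t\,G_{ij}\big)_{|i|,|j|\le K},
$$

and label its eigenvalues $\chi^K_{-K}\ge\dots\ge\chi^K_K$. Their law is that of real Dyson Brownian motion started from the integers in $[-K,K]$.

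**Proposition 1.** For every $t>0$ and $j\in\mathbb Z$, $\chi_j^K(t)$ converges almost surely and in $L^2$ to a limit $\chi_j(t)$. The limit has the following properties.

1. The sequence $(\chi_j(t)+j)_j$ is stationary and centred.
2. As $t\to0$, $\chi_0(t)/\sqrt t\to G_{00}$ in $L^2$.
3. The variance of $\chi_0(t)$ is continuous in $t$ and lies in $(0,2t]$.
4. For $u>0$, $\Pr(\chi_0(t)>u)\le e^{-u^3/(16t)}$. Hence $\chi_0(t)$ is not Gaussian for any $t>0$.
5. As $t\to\infty$, any fixed number of consecutive gaps have asymptotically the law of bulk GOE gaps at unit density.

The proof is in Appendix B. The last property is an application of the theorem of Landon and Yau [19].

## V. The top of the spectrum: from outliers to bulk

### A. The crossover law

**Theorem 1.** Fix $\epsilon\in(0,1/3)$. There is a constant $c>0$ such that the following holds for all large $N$ and every rank $m$ with $\kappa\ge N^{-1/3+\epsilon}$.

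(a) If $t\le N^{-c}$, then $W$ can be coupled to a standard Gaussian $\zeta$ so that, with probability at least $1-N^{-c}$,

$$
\frac{\hat\lambda_m-\lambda_m}{\Delta_m}=\sqrt{2t}\,\big(\zeta+O(N^{-c/3})\big).
$$

(b) If $N^{-c}\le t\le N^c$, then $W$ can be coupled to the lattice ensemble so that, with probability at least $1-N^{-c}$,

$$
\max_{|j|\le N^c}\left|\frac{\hat\lambda_{m+j}-\lambda_m}{\Delta_m}-\chi_j(t)\right|\le N^{-3c}. \tag{5}
$$

Together with Proposition 1, the theorem follows the spectrum through three stages.

- If $t\to0$, the eigenvalue is an isolated Gaussian outlier.
- If $t$ has a positive finite limit, the eigenvalues fluctuate collectively. By convergence of types, no centring or scaling gives $\hat\lambda_m$ a non-degenerate Gaussian limit.
- If $t\to\infty$ with $t\le N^c$, the gaps have GOE statistics.

The mechanism can be read from Eq. (4). Near channel $m$, the diagonal of $\mathcal D$ is a ladder with step $\alpha/m$, and $\mathcal E$ is close to $\omega G$. The ratio of these two scales is $\sqrt t$. The distant channels shift the ladder by a deterministic amount, which is contained in $\lambda_m$. Appendices C and D give the proof.

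### B. Regimes of the exponent and the noise

The crossover lies where $t$ is of order one, so Eq. (1) locates it. For fixed $\sigma>0$, let

$$
m_*=\Big(\frac{N}{\sigma^2\sqrt q}\Big)^{1/\alpha}
$$

be the rank of the BBP threshold.

| Regime | Coupling $t$ near the crossover | Location |
|---|---|---|
| $\sigma=0$, or $\alpha<2$ | $\dfrac{m^2}{\alpha^2}\Big(\dfrac1N+\dfrac1T\Big)$ | $m\asymp\sqrt N$ |
| $\alpha=2$, fixed $\sigma>0$ | $\dfrac{\tau^2(1+q+2q\sigma^2\tau^2)}{4(1-q\sigma^4\tau^4)}$ | $m=\tau\sqrt N<m_*$ |
| $2<\alpha<3$, fixed $\sigma>0$ | $\dfrac{(1+\sqrt q)^2m_*^3}{2\alpha^3N(m_*-m)}$ | $m_*-m\asymp N^{3/\alpha-1}$ |

In the third row $\kappa\asymp N^{2/\alpha-1}$, which is within the range of Theorem 1. The exponent $\alpha=1$, at which $S_\alpha$ changes its behaviour, plays no special role. Even for $\alpha<1$, every rank $m=o(\sqrt N)$ is an isolated Gaussian outlier.

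For $\alpha\ge3$ and fixed $\sigma>0$, every rank with $\kappa\ge N^{-1/3+\epsilon}$ has $t=O(N^{-\epsilon})$ and is Gaussian. When $\alpha>3$, this leaves at most one supercritical channel, and the edge reduces to a rank-one problem.

**Theorem 2.** Let $\alpha>3$, fix $\sigma>0$, and let $m$ be an integer nearest to $m_*$. Let $\widetilde W$ be obtained from $W$ by deleting all latent channels except $m$, keeping $\gamma$ unchanged. Fix $y\in\mathbb R$. With probability tending to one, $W$ has exactly $m-1$ more eigenvalues than $\widetilde W$ above the level

$$
\frac{\sigma^2}{\gamma^2}\big[(1+\sqrt q)^2+yN^{-2/3}\big].
$$

Given $V$, the matrix $\widetilde W$ is a rank-one spiked Wishart matrix, whose edge laws are known [7]. Thus the classical BBP transition does govern the model for $\alpha>3$, although the number of outliers diverges. The proof is in Appendix E.

### C. Consistency checks and comparison with the one-channel law

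The self-consistent equations of [2] involve a Stieltjes transform $g$ and the quantity $\varphi=1+q(zg-1)$. Put $f=zg-1$ and $x=1/(g\varphi)$. In our units, the equations become $f=f_{\mathcal K}(x)$ and $z=\Lambda_{\mathcal K}(x)$. The outlier condition becomes $x=1$ with channel $m$ removed. Its root is therefore exactly $\lambda_m$, and Theorem 1 shows that this centre remains correct through the crossover.

The variance formula of [2] also simplifies. Write

$$
\dot f=z\frac{df}{dz},\qquad \beta=\frac q{1+qf}+\frac1{1+f}.
$$

Logarithmic differentiation of Eq. (3) gives

$$
\beta(1-\beta\dot f)=\frac{1+q+2qf}{\Lambda'(x)}. \tag{6}
$$

With $-g'=(1+f-\dot f)/z^2$, the four-term numerator $v_m$ of [2] equals $2\beta(1-\beta\dot f)/x^2$. Also $\partial_z(g\varphi)=-1/(x^2\Lambda')$. The variance predicted there is thus $2N^{-1}\Lambda_m'(1)(1+q+2qf_m)$.

As $m\to\infty$, the head channels satisfy

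$$
\sum_{k\le M,\,k\ne m}\frac{\theta_k}{(1-\theta_k)^2}\sim\frac{m^2}{\alpha^2}\sum_{j\ne0}\frac1{j^2}=\frac{\pi^2m^2}{3\alpha^2}.
$$

For bounded $t$, it follows that $\Lambda_m'(1)=\kappa(1-\pi^2t/3+o(1))$. In units of $\Delta_m^2$, the one-channel variance is therefore

$$
2t\,\big(1-\pi^2t/3+o(1)\big). \tag{7}
$$

This agrees with Theorem 1 as $t\to0$. However, it vanishes at $t=3/\pi^2$, whereas $\operatorname{Var}\chi_0(t)$ is continuous and positive. The one-channel law must therefore underestimate the variance on an interval ending at $3/\pi^2$. This is the direction of the discrepancy reported in [2].

An isolated root requires $\Lambda_m'(1)>0$, so the roots are also exhausted by $t=3/\pi^2$. For the noiseless simulations of [2], at $N=400$ and $T=800$, this asymptotic bound reads $m<9.0\,\alpha$. It is close to the reported counts:

| $\alpha$ | 0.3 | 0.6 | 0.75 | 1 | 1.5 | 2 |
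|---|---|---|---|---|---|---|
| $9.0\,\alpha$ | 2.7 | 5.4 | 6.8 | 9.0 | 13.5 | 18.0 |
| Count reported in [2] | 1 | 5 | 6 | 8 | 13 | 17 |

## VI. Discussion

The crossover of the power-law latent feature model is described by a one-parameter family of laws. The exponent, the sampling and the noise affect its shape only through $t$. When the model serves as a null hypothesis, Eq. (5) provides joint error bars at ranks where Gaussian error bars fail.

The results have limits. The proofs use Gaussian factors, and the constant $c$ is small and not optimised. We make no claim about ranks deep in the bulk, where $t>N^c$. We also do not give a closed formula for the distribution of $\chi_0(t)$.

Two further problems remain. At $\alpha=3$ with fixed noise, the channel spacing equals the width of the BBP window. Our theorems leave out the ranks within $N^\epsilon$ of $m_*$ in this case, and we expect an edge law with infinitely many spikes there. The second problem is the mixing of latent features in the sample eigenvectors, which should be described by the eigenvectors of the lattice ensemble.

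## Appendix A: Gaussian estimates

We use Gaussian concentration and the Hanson–Wright inequality [20]. We also use the Chevet–Gordon inequality [21]: for a matrix $\Gamma$ of independent standard Gaussians,

$$
\mathbb E\|P\Gamma Q\|\le\|P\|_F\|Q\|+\|P\|\|Q\|_F. \tag{A1}
$$

By concentration, the same bound holds for every $L^p$ norm, up to a constant depending on $p$.

**Lemma 3.** Condition on $Y_0$. For diagonal matrices $P$ and $Q$,

$$
\|P\mathcal EQ\|\prec\|A\|_F\big(\|P\|_F\|Q\|+\|P\|\|Q\|_F\big)+\|A\|\,\|P\|_F\|Q\|_F .
$$

*Proof.* Each of the four blocks has the form $b(\Xi,\Xi)-\mathbb Eb(\Xi,\Xi)$, with $b(\Xi,\Xi')=P\Xi^TA'\Xi'Q$. The matrix $A'$ has the same norms as $A$.

Let $\Xi'$ be an independent copy of $\Xi$. Then $\Xi_\pm=(\Xi\pm\Xi')/\sqrt2$ are independent standard Gaussian matrices, and

$$
b(\Xi,\Xi)-b(\Xi',\Xi')=b(\Xi_+,\Xi_-)+b(\Xi_-,\Xi_+).
$$

By Jensen's inequality, it suffices to bound the moments of $\|P\Xi_+^TA'\Xi_-Q\|$. Apply Eq. (A1) first in $\Xi_-$ and then in $\Xi_+$. ∎

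**Lemma 4.** Condition on $Y_0$, and let $I$ consist of $d$ indices $(+,k)$. Then $\mathcal E_{II}/\|A\|_F$ can be coupled to a GOE matrix $G$ so that

$$
\mathbb E\big\|\mathcal E_{II}/\|A\|_F-G\big\|_F\le Cd^2\|A\|/\|A\|_F .
$$

*Proof.* Let $F$ be a vector of centred Gaussian quadratic forms with identity covariance. By [22], its Wasserstein-1 distance from a standard Gaussian vector is at most

$$
\Big(\sum_{a,b}\operatorname{Var}\tfrac12\langle\nabla F_a,\nabla F_b\rangle\Big)^{1/2}.
$$

Apply this to the upper triangular entries of $\mathcal E_{II}$, normalised to unit variance. They are uncorrelated. Each variance in the sum is at most $C\|A^2\|_F^2/\|A\|_F^4\le C\|A\|^2/\|A\|_F^2$, and there are at most $d^4$ terms. ∎

The conditional law of $G$ does not depend on $Y_0$, so $G$ is independent of the background.

## Appendix B: Construction of the lattice ensemble

In this appendix, $\prec$ refers to powers of $K$. Put

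$$
\rho=K^{1/8},\qquad D=\operatorname{diag}(-j),\qquad w=\operatorname{diag}\big(\max(|j|,\rho)\big),\qquad \|B\|_w=\|w^{-1/2}Bw^{-1/2}\|.
$$

For $t\le K^{1/16}$, Eq. (A1) gives $\|\sqrt tG\|_w\prec\rho^{-1/4}$. The Frobenius norm gives

$$
\|B\|_w\le C\log K\,\max_{ij}|B_{ij}|. \tag{B1}
$$

We label the eigenvalues $\chi_j(\cdot)$ of any matrix on $[-K,K]$ as in Section IV.

**Lemma 5.** Let $B$ and $B'$ be symmetric, with $\|B\|_w,\|B'\|_w\le1/8$. For $|j|\le\rho$, we have $|\chi_j(D+B)|\le9\rho/8$, and every corresponding unit eigenvector satisfies $u^Twu\le3\rho$. Moreover,

$$
|\chi_j(D+B)-\chi_j(D+B')|\le3\rho\,\|B-B'\|_w .
$$

*Proof.* We have $D-w/8\le D+B\le D+w/8$. Both bounding matrices have decreasing diagonals, which proves the first claim.

Pair the eigenvalue equation with $(\operatorname{sgn}D)u$. This yields $u^T|D|u\le|\chi_j|+u^Twu/8$. Since $w\le\rho+|D|$, the second claim follows.

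Along the segment from $B$ to $B'$, the eigenvalue is Lipschitz, with derivative $u^T(B'-B)u$ almost everywhere. Integration gives the last claim. ∎

**Convergence.** Enlarge the index set from $I=[-K,K]$ to $[-K_1,K_2]$, with $K\le K_1,K_2\le2K$ and $|K_1-K_2|\le\rho$. Label the eigenvalues by the enlarged set, and let $O$ be the added indices.

For $|E|\le2\rho$, apply Lemma 2 with $\mathcal D=D-E$ and $\mathcal E=\sqrt tG$. Here $\|P\|^2\le C/K$ and $\|P\|_F\le C$. By Eq. (A1),

$$
\|P\mathcal E_{OO}P\|\prec\sqrt{t/K},\qquad \|\mathcal E_{IO}P\|\prec\sqrt t .
$$

The second-order term has entries

$$
t\sum_{k\in O}\frac{G_{ik}G_{jk}}{k+E}=t\,\delta_{ij}\sum_{k\in O}\frac1{k+E}+O_\prec(tK^{-1/2}).
$$

The last sum is $O(\rho/K)$, because the two sides of $O$ cancel. Therefore

$$
\mathcal S=H^K-E+B(E),\qquad \max_{ij}|B_{ij}(E)|\prec\rho K^{-1/2}. \tag{B2}
$$

By Lemma 2, the enlarged matrix has its $j$th eigenvalue above $E$ exactly when $\chi_j(H^K+B(E))>E$. By Eq. (B1) and Lemma 5, the latter eigenvalue is $\chi_j^K+O_\prec(K^{-1/4})$. Letting $E$ run through a grid of mesh $1/K$ shows that the enlargement moves $\chi_j^K$ by $O_\prec(K^{-1/4})$.

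Now sum over dyadic enlargements. The Borel–Cantelli lemma gives almost sure convergence. Since $\|H^K\|$ has polynomially bounded moments, convergence also holds in $L^2$. Uniformly for $t\le K^{1/16}$ and $|j|\le\rho$,

$$
|\chi_j-\chi_j^K|\prec K^{-1/4},\qquad \|\chi_j-\chi_j^K\|_{L^2}\le CK^{-1/5}. \tag{B3}
$$

**Property 1.** The enlargement estimate shows that the shifted windows $[-K+k,K+k]$ have the same limit. The matrix on such a window is distributed as $H^K-k$, which gives stationarity. Reflection gives $\chi_0\overset{d}{=}-\chi_0$, so the mean vanishes.

**Property 2.** Take $K=\lceil t^{-3}\rceil$, and apply Lemma 2 with $I=\{0\}$ and $|E|\le1/2$. Then $\|P\|\le C$ and $\|P\|_F^2\le C\log K$. A grid of mesh $t$ gives $\chi_0^K=\sqrt tG_{00}+O_\prec(t)$. By Eq. (B3), replacing $\chi_0^K$ by $\chi_0$ costs $O(t^{3/5})$ in $L^2$.

**Property 3.** Continuity follows from the uniformity of Eq. (B3). The Gaussian Poincaré inequality gives the upper bound $2t$.

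For positivity, project $\chi_0^K$ onto the diagonal entries of $G$. With $u$ the corresponding eigenvector, this gives

$$
\operatorname{Var}\chi_0^K\ge2t\sum_k(\mathbb Eu_k^2)^2 .
$$

By Lemma 5, with overwhelming probability at least half the mass of $u$ lies on $|k|\le6\rho$. The Cauchy–Schwarz inequality then gives $\operatorname{Var}\chi_0^K\ge t/(C\rho)$. For large $K$, the standard deviation, which is at least of order $K^{-1/16}$, exceeds the error in Eq. (B3).

**Property 4.** Put $k=\lceil u\rceil$. If $\chi_0>u$, then

$$
\sum_{j=-k+1}^{0}(\chi_j+j)>ku/2 .
$$

This sum is centred. By the Hoffman–Wielandt inequality, its truncations are $\sqrt{2tk}$-Lipschitz functions of independent standard Gaussians. Concentration bounds the probability by $e^{-ku^2/(16t)}$. No Gaussian of positive variance has such a tail.

**Property 5.** The gap universality theorem of [19] concerns $n\times n$ matrices $D'+\sqrt{\tau/n}\,G$ with $D'$ diagonal and polynomially bounded. Suppose that $\operatorname{Im}n^{-1}\operatorname{tr}(D'-E-i\eta)^{-1}$ is bounded above and below for $|E|\le n^{-1/10}$ and $1/n\le\eta\le10$. If $\tau\asymp n^{-15/16}$, the theorem shows that the gaps near zero, unfolded by the free convolution density, are asymptotically those of the GOE.

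Take $K=\lceil t^{16}\rceil$, $n=2K+1$, $D'=D/n$ and $\tau=t/n$. The hypotheses hold, and the density near zero tends to one. Equation (B3) transfers the conclusion to $\chi_j(t)$. ∎

## Appendix C: The background resolvent

Assume the hypotheses of Theorem 1, and put

$$
K=\lceil N^{16c}\rceil,\qquad \rho=K^{1/8},\qquad \delta=N^{-80c}.
$$

Since $\omega^2\ge1/N$, we have $m\le\alpha N^{(1+c)/2}$. Also $\omega/\kappa\le CN^{-3\epsilon/2}$.

For $\alpha<2$, put $\vartheta=m^\alpha S_\alpha/N=N^{-1}\sum_k\theta_k$. Then $\nu\le C_0\vartheta$, and $\vartheta\le N^{-\min(\alpha,2-\alpha)/3}$ if $c$ is small. We fix $c$ so small that

$$
\omega/\kappa\le\delta^2,\qquad\text{and}\qquad \vartheta\le\delta^2\ \text{ if }\alpha<2 .
$$

For $|x-1|\le\delta\kappa$, Eq. (3) gives

$$
\Lambda_0'(x)=\kappa(1+O(\delta)),\qquad 1+q+2qf_0(x)=N\kappa\omega^2(1+O(\delta)). \tag{C1}
$$

Indeed, $f_0$ and $f_0'$ are $O(\vartheta)$ for $\alpha<2$, while $\Lambda_0'=1-q\nu^2/x^2$ for $\alpha\ge2$.

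**Lemma 6.** Write $A(x)$ for the matrix $A$ at $z=\Lambda_0(x)$. With overwhelming probability, for all $|x-1|\le\delta\kappa$, we have $n_0(z)=0$ and

$$
|\hat x-x|\le\delta\omega,\qquad \|A\|\le\delta\omega,\qquad \|A\|_F=\omega(1+O(\delta)),\qquad \|A(x)-A(1)\|_F=O(\delta\omega).
$$

*Proof.* Write $\dot f=z\hat f'$. The singular value decomposition of $Y_0$ gives

$$
z\operatorname{tr}\mathcal G_{11}^2=T(1+q\hat f-q\dot f),\qquad z\operatorname{tr}\mathcal G_{22}^2=N(1+\hat f-\dot f),\qquad z\operatorname{tr}\mathcal G_{12}\mathcal G_{21}=-N\dot f .
$$

With $\beta$ evaluated at $\hat f$, it follows that

$$
N\|A\|_F^2=\beta(1-\beta\dot f). \tag{C2}
$$

*The case $\alpha<2$.* We use the standard leave-one-out argument [23]. Let $Q=\sum_ip_ia_ia_i^T$ have $O(n)$ terms, with independent $a_i\sim\mathcal N(0,I_n/n)$. Suppose that $0\le p_i\le1/3$ and $n^{-1}\sum_ip_i=O(\vartheta)$.

By Eq. (A1) and concentration, $\|Q\|\le\max_ip_i+o(1)$ with overwhelming probability. Put $g=n^{-1}\operatorname{tr}(z-Q)^{-1}$. The Sherman–Morrison formula gives

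$$
zg-1=\frac1n\sum_i\frac{p_ir_i}{1-p_ir_i},\qquad r_i=a_i^T(z-Q+p_ia_ia_i^T)^{-1}a_i .
$$

The Hanson–Wright inequality gives $r_i=g+O_\prec(n^{-1/2})$. Hence, uniformly in $z\in[0.9,1.1]$ by Lipschitz continuity,

$$
zg-1=\frac1n\sum_i\frac{p_ig}{1-p_ig}+O_\prec(\vartheta n^{-1/2}). \tag{C3}
$$

Given $V$, the rows of $Y_0$ have covariance $\mathcal C/T$, where $\mathcal C=\nu I+\sum_{k>M}\theta_kv_kv_k^T$. The argument therefore applies to $\mathcal C-\nu I$ and, conditionally, to $Y_0Y_0^T$. In particular, $\|Y_0\|^2\le1/4+o(1)$, and $\hat f$ and $\dot f$ are $O(\vartheta)$.

Put $y=z/(1+q\hat f)$ and $1/x'=N^{-1}\operatorname{tr}(y-\mathcal C)^{-1}$. Up to errors $O_\prec(\vartheta N^{-1/2})$, the two applications of Eq. (C3) read

$$
\hat f=\frac y{x'}-1,\qquad \frac y{x'}-1=f_0(x').
$$

To the same accuracy, $x'=\hat x$ and $z=\Lambda_0(\hat x)$. Since $\hat x=z+O(\vartheta)$ and $\Lambda_0'=1+O(\vartheta)$ on $[1/2,2]$, we obtain $|\hat x-x|\prec\vartheta N^{-1/2}\le\delta^2\omega$. Equation (C2) gives $N\|A\|_F^2=1+q+O(\vartheta)$, as required.

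*The case $\alpha\ge2$.* The background is pure noise. If $\nu=0$, the claims are immediate, so assume $\nu>0$.

Let $\mu_i$ be the eigenvalues of $R^TR/T$, and put $E_+=(1+\sqrt q)^2$. Let $\Phi(\xi)$ be the difference between their Stieltjes transform and that of the Marčenko–Pastur law. We use two results of [24].

- The local law gives $|\Phi(\xi)|\prec1/(N|\operatorname{Im}\xi|)$, simultaneously on bounded sets away from zero, down to $|\operatorname{Im}\xi|=N^{-1+\eta}$.
- Rigidity places the upper half of the nonzero eigenvalues within $O_\prec(N^{-2/3}i^{-1/3})$ of their classical locations.

A direct calculation gives

$$
z-\nu E_+=\frac{(x-\nu\sqrt q)^2}{x}\asymp\kappa^2 .
$$

Since $\kappa^2\ge N^{-2/3+2\epsilon}$, rigidity gives $z-\|Y_0\|^2\ge\kappa^2/C$.

Take the circle with diameter $[-1,b]$, where $b=E_++\kappa^2/C'$ and $C'$ is a large constant. On this circle, $|\operatorname{Im}\xi|\,|\Phi(\xi)|\prec1/N$. For the smallest imaginary parts, this follows because rigidity gives $\Phi=O(1)$.

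On the circle we also have $|\xi+1||\xi-b|=(b+1)|\operatorname{Im}\xi|$. Outside it, $(\xi+1)(\xi-b)\Phi(\xi)$ is analytic and bounded at infinity. By the maximum principle, this function is $O_\prec(1/N)$ there.

Evaluating at $\xi=z/\nu$ and using Cauchy's estimate gives

$$
|\hat f-f_0(x)|\prec\frac1{N\kappa^2},\qquad \Big|\hat f'-\frac{f_0'(x)}{\Lambda_0'(x)}\Big|\prec\frac1{N\kappa^4}.
$$

The first bound gives $|\hat x-x|\prec\delta^2\omega$. Both bounds, inserted into Eq. (C2) and compared with Eqs. (6) and (C1), give $\|A\|_F=\omega(1+O(\delta))$.

*The remaining claims.* In both cases $\mathcal G>0$ and $\|\mathcal G\|\le C\kappa^{-2}$. Hence $\|A\|\le C/(N\kappa^2)\le\delta\omega$.

Between $x$ and $1$, the parameter $s$ changes by $O(\delta\kappa^2)$. Each eigenvalue of $\mathcal G$ therefore changes by a factor $1+O(\delta)$, while the eigenvectors stay fixed. The numbers $g_1$ and $g_2$ change by the same kind of factor. This proves the last estimate. ∎

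## Appendix D: Proof of the crossover law

Condition on a background satisfying Lemma 6. Let

$$
h=\frac1N\sum_{k\le M,\;k\ne m}\frac{\theta_k}{1-\theta_k}.
$$

Then $|h|\le Cm\log N/N$. Equations (3) and (C1) give

$$
\Lambda_m(1)=\Lambda_0(1)+N\kappa\omega^2h\,(1+O(\delta)). \tag{D1}
$$

### 1. The collective regime

Assume $N^{-c}\le t\le N^c$, so that $1/(m\kappa)\le CN^{c/2}\delta^2$. Take the window $I=\{(+,m+j):|j|\le K\}$, and let $O$ contain all other indices.

For $E$ in a grid of mesh $1/K$ in $[-2\rho,2\rho]$, set

$$
x=1+N\omega^2h+\frac{\alpha E}m,\qquad z=\Lambda_0(x).
$$

Since $mN\omega^2|h|\le Ct\log N\le\rho$, we have $|x-1|\le C\rho/m\le\delta\kappa$. Equations (C1) and (D1) yield

$$
z=\Lambda_m(1)+\frac{\alpha\kappa}m\big(E+O(\delta\rho)\big). \tag{D2}
$$

**The indices outside the window.** For indices in $O$, the entries of $\mathcal D$ obey the following bounds.

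- For $k\le2m$, $|\mathcal D_{+,k}|\ge|k-m|/(Cm)$ and $\mathcal D_{-,k}\ge2$.
- For $k>2m$, $|\mathcal D_{\pm,k}|\ge(k/m)^{\alpha/2}/C$.

By the choice of $M$, the matrix $P=|\mathcal D_O|^{-1/2}$ therefore satisfies

$$
\|P\|^2\le\frac{Cm}K,\qquad \|P\|_F^2\le Cm\log N,\qquad \operatorname{tr}\mathcal D_O^{-2}\le\frac{Cm^2}K .
$$

Lemmas 3 and 6 give

$$
\|P\mathcal E_{OO}P\|\prec\sqrt{t/K},\qquad \|\mathcal E_{IO}P\|\prec\omega\sqrt m .
$$

Lemma 2 thus applies, with $m\|\mathcal R\|\prec t^{3/2}K^{-1/2}$. The positive entries of $\mathcal D_O$ are the $M$ entries $(-,k)$ and the entries $(+,k)$ with $k<m-K$. Equation (4) becomes

$$
n(z)=m-K-1+n_+(\mathcal S). \tag{D3}
$$

**The diagonal term.** Taylor expansion gives

$$
\frac m\alpha\,\mathcal D_{+,m+j}=-j-E-\frac m\alpha N\omega^2h+O(K^{-1}). \tag{D4}
$$

Here we used $K^2/m+m|\hat x-x|=O(K^{-1})$.

**The first-order term.** Apply Lemma 4 at $x=1$. Its bound is $CK^2\delta=O(K^{-3})$. By Markov's inequality, the coupling error is at most $K^{-2}$, except on one event of probability $O(K^{-1})$.

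By Lemma 6 and the Hanson–Wright inequality, moving from $1$ to $x$ changes each entry of $\mathcal E_{II}$ by $O_\prec(\delta\omega)$. Off the exceptional event, we thus have, entrywise and at all grid points,

$$
\frac m\alpha\,\mathcal E_{II}=\sqrt t\,G+O_\prec(K^{-1}). \tag{D5}
$$

**The second-order term.** Let $Z=\mathcal E_{IO}\mathcal D_O^{-1}\mathcal E_{OI}$. The indices $(-,k)$ with $|k-m|\le K$ contribute $O_\prec(K\omega^2)$ to each entry.

For the other indices, condition on the window vectors and put $a_i=A\xi_{m+i}$. Their contribution to $Z_{ij}$ is

$$
\sum_{k\le M,\;|k-m|>K}\left[\frac{(a_i^T\xi_k)(a_j^T\xi_k)}{\mathcal D_{+,k}}+\frac{(a_i^TJ\xi_k)(a_j^TJ\xi_k)}{\mathcal D_{-,k}}\right].
$$

By the Hanson–Wright inequality, this differs from its conditional mean by

$$
O_\prec\Big(|a_i||a_j|\,(\operatorname{tr}\mathcal D_O^{-2})^{1/2}\Big)=O_\prec(\omega^2mK^{-1/2}).
$$

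Since $\mathcal D_{+,k}^{-1}+\mathcal D_{-,k}^{-1}=-\theta_k/(\hat x-\theta_k)$, the conditional mean is

$$
-a_i^Ta_j\sum_{k\le M,\;|k-m|>K}\frac{\theta_k}{\hat x-\theta_k},\qquad\text{where}\quad a_i^Ta_j=\omega^2\big(\delta_{ij}+O_\prec(\delta)\big).
$$

Replacing $\hat x$ by $1$ changes the sum by $O(m\rho/K)$. Restoring the window terms with $k\ne m$ changes it by $O(K)$. To see this, note that $\theta_{m+j}/(1-\theta_{m+j})=m/(\alpha j)+O(1)$, and that the leading terms cancel in pairs.

The sum is therefore $Nh+O(m\rho/K+K)$, and

$$
\frac m\alpha Z_{ij}=-\frac m\alpha N\omega^2h\,\delta_{ij}+O_\prec(tK^{-1/2}). \tag{D6}
$$

**Conclusion.** The terms containing $h$ in Eqs. (D4) and (D6) cancel in $\mathcal S$. Since $t^{3/2}\le\rho$, we obtain

$$
\frac m\alpha\,\mathcal S=H^K(t)-E+B(E),\qquad \max_{ij}|B_{ij}(E)|\prec\rho K^{-1/2}.
$$

This has the form of Eq. (B2). By Eq. (D3), the $(m+j)$th eigenvalue of $Y^TY$ exceeds $z$ exactly when $\chi_j(H^K+B(E))>E$.

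Equation (B1) and Lemma 5 replace the latter eigenvalue by $\chi_j^K$, with error $O_\prec(K^{-1/4})$. Extend $G$ to an infinite array by independent entries, and use Eq. (B3) to replace $\chi_j^K$ by $\chi_j$. Letting $E$ run through the grid and using Eq. (D2) proves part (b), since $K^{-1/4}\le N^{-4c}$.

### 2. The isolated regime

Assume $t\le N^{-c}$. Take $I=\{(+,m)\}$ and $x=1+\omega E$, with $E$ in a grid of mesh $1/K$ in $[-\log N,\log N]$. Then $|x-1|\le\delta\kappa$ and $|\hat x-1|=o(1/m)$.

Now $\|P\|^2\le Cm$ and $\|P\|_F^2\le Cm\log N$. Lemma 3 gives

$$
\|P\mathcal E_{OO}P\|\prec\omega m\le\alpha N^{-c/2},\qquad \|\mathcal E_{IO}P\|^2\prec\omega^2m .
$$

Lemmas 1, 2 and 4 then give $n(z)=m-1+\mathbf 1_{\{\mathcal S>0\}}$. Except on an event of probability $O(K^{-1})$,

$$
\mathcal S=\omega\big(G_{00}-E+O_\prec(N^{-c/2})\big).
$$

By Eqs. (C1) and (D1), $z=\Lambda_m(1)+\kappa\omega\big(E+O(N^{-c/2}\log N)\big)$. With overwhelming probability, $|G_{00}|\le\frac12\log N$, so the grid contains the sign change of $\mathcal S$. Part (a) follows with $\zeta=G_{00}/\sqrt2$. ∎

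## Appendix E: The edge for $\alpha>3$

Here the background is pure noise and $m\asymp N^{1/\alpha}$. Put $\xi=E_++yN^{-2/3}$ and $z=\nu\xi$. Fix $\eta>0$ with $1/\alpha+4\eta<1/3$.

The rescaled top eigenvalues of the noise converge to the GOE edge laws, which have no atoms [25]. With probability tending to one, no $\mu_i$ therefore lies within $N^{-2/3-\eta}$ of $\xi$. On that event, rigidity gives

$$
\sum_i(\xi-\mu_i)^{-2}\le N^{4/3+3\eta}.
$$

Compare $\xi$ with $\xi+iN^{-2/3}$, where the local law applies. This gives $\hat f=q^{-1/2}+O(N^{-1/3+3\eta})$. Hence $g_1,g_2\asymp1$, and

$$
\hat x/\theta_k=(k/m_*)^\alpha\big(1+o(1/m)\big),\qquad m\|A\|_F\le N^{-\eta}.
$$

Take $I=\{(+,m)\}$. Every other channel has $|k-m_*|\ge1/2$. Thus $\|P\|^2\le Cm$, $\|P\|_F^2\le Cm\log N$ and $n_+(\mathcal D_O)=M+m-1$.

Apply Lemma 3 with $\|A\|\le\|A\|_F$, followed by Lemma 2. The result is

$$
\mathcal S=\mathcal D_I+\mathcal E_{II}+O_\prec\big(N^{-\eta}\|A\|_F\big).
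$$

Given the noise, $\mathcal D_I+\mathcal E_{II}$ is a quadratic polynomial in Gaussian variables, with variance $2\|A\|_F^2$. By the Carbery–Wright inequality [26], its modulus is below $r\|A\|_F$ with probability at most $C\sqrt r$. It therefore has the same sign as $\mathcal S$ with probability tending to one. Equation (4) then gives

$$
n(z)=n_0(z)+m-1+\mathbf 1_{\{\mathcal D_I+\mathcal E_{II}>0\}} .
$$

The same argument applies to the model containing only channel $m$ and the noise. It gives this expression without the term $m-1$, which proves Theorem 2. ∎
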